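# A short proof of exponential convergence towards attracting currents in $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taflin proved that, under a contraction hypothesis, the normalized push-forwards of all positive closed currents in a trapping region of $\mathbb P^k$ converge exponentially fast to Dinh's attracting current. We deduce this from the homotopy formula and the fact that a positive current is controlled by its mass. No $\bar\partial$-equation, slicing theory or Harnack inequality is used. The argument also constructs the attracting current, removes the convexity assumption and gives an explicit rate.

## 1. Introduction

Let $f$ be a holomorphic endomorphism of $\mathbb P^k$ of algebraic degree $d\ge2$. Let $U$ be an open set with $f(U)\Subset U$, and let $\mathcal A=\bigcap_{n\ge0}f^n(U)$ be the associated attracting set.

Fix $1\le p\le k-1$ and put $s=k-p$. Let $I$ and $L$ be disjoint projective subspaces of dimensions $p-1$ and $s$. Choose homogeneous coordinates $[x':x'']$ with $I=\{x'=0\}$ and $L=\{x''=0\}$, and consider the holomorphic map
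$$h:\mathbb C\times(\mathbb P^k\setminus I)\to\mathbb P^k\setminus I,\qquad h(\theta,x)=h_\theta(x)=[x':\theta x''].$$
Thus $h_1$ is the identity, and $h_0$ is the projection onto $L$, whose fibres are copies of $\mathbb C^p$. We assume throughout that
$$L\subset U,\qquad I\cap U=\varnothing,\qquad h_t(U)\subset U\quad\text{for }0\le t\le1. \tag{H}$$
The last condition says that $U$ meets each fibre of $h_0$ in a set that is star-shaped at the origin.

Let $\omega$ be the Fubini–Study form, with $\int\omega^k=1$. For $E\subset\mathbb P^k$, let $\mathscr C_p(E)$ be the set of positive closed $(p,p)$-currents $R$ on $\mathbb P^k$ that are supported in $E$ and have mass $\langle R,\omega^s\rangle=1$. Put
$$\Lambda=d^{-s}f_*,\qquad \kappa=\max_{\overline U}\|\wedge^{s+1}Df\|,$$
where $Df$ acts on the holomorphic tangent bundle with the Fubini–Study metric. Since $f$ is a finite map, $\kappa>0$.

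### Previous results

Under (H), Dinh [Di, Theorem 1.1] proved that $\Lambda^nR$ converges for every *continuous form* $R\in\mathscr C_p(U)$. The limit $\tau$ is independent of $R$ and is called the *attracting current*. The theorem we reprove is the following.

**Theorem A** (Taflin [T1, Theorem 1.1]). *Assume in addition that $U$ meets each fibre of $h_0$ in a strictly convex set, and that $\kappa<1$. Then there is $0<\lambda<1$ such that, for each $0<\alpha\le2$ and some $C_\alpha>0$,*
$$|\langle\Lambda^nR-\tau,\varphi\rangle|\le C_\alpha\lambda^{n\alpha/2}\|\varphi\|_{\mathcal C^\alpha}$$
*for all $n\ge0$, all $R\in\mathscr C_p(U)$ and all $(s,s)$-forms $\varphi$ of class $\mathcal C^\alpha$ on $\mathbb P^k$. In particular, $\tau$ is the only $\Lambda$-invariant current in $\mathscr C_p(U)$, and $\Lambda^nR\to\tau$ uniformly in $R$.*

Taflin also observes that $\kappa<d^{s/2}$ suffices [T1, Remark 4.3]. His proof starts from Dinh's theorem and has three parts.

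1. He shows that $U$ can be taken completely strictly $(p-1)$-convex. He then solves the $\mathrm{dd}^c$-equation on $U$ with uniform estimates, using the Andreotti–Grauert vanishing theorem and the Henkin–Leiterer estimates for $\bar\partial$ [HL].
2. He treats $\mathrm{dd}^c$-closed test forms by Harnack's inequality on structural discs of currents, which are defined through slicing theory.
3. He splits the $n$ iterations into two blocks and balances the two resulting estimates.

I know of no simpler proof in the literature. Daurat and Taflin [DT] obtained exponential convergence for $p=1$ under (H) and a different dynamical hypothesis, small topological degree. Their paper also uses the Harnack estimate of part 2. In [T2], Taflin constructs attracting currents for arbitrary attracting sets and gives partial results on the speed of convergence, leaving the general question open.

### What is new

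**Theorem 1.** *Assume (H) and $\lambda:=\kappa\,d^{-s/2}<1$. There is a current $\tau\in\mathscr C_p(\mathcal A)$ such that, for each $0<\alpha\le2$ and some $C_\alpha>0$,*
$$|\langle\Lambda^nR-\tau,\varphi\rangle|\le C_\alpha\lambda^{n\min(\alpha,1)}\|\varphi\|_{\mathcal C^\alpha} \tag{1}$$
*for all $n\ge0$, all $R\in\mathscr C_p(U)$ and all $(s,s)$-forms $\varphi$ of class $\mathcal C^\alpha$ on $\mathbb P^k$. Moreover, $\tau$ is the only $\Lambda$-invariant current in $\mathscr C_p(U)$.*

Applying (1) to a continuous form $R$ shows that $\tau$ is the attracting current. Since $\min(\alpha,1)\ge\alpha/2$, Theorem 1 contains Theorem A, including its extension to $\kappa<d^{s/2}$. It needs no convexity, its rate is explicit, and the full rate $\lambda^n$ already holds for $\mathcal C^1$ forms.

The main novelty is the proof, which uses neither Dinh's theorem nor any of parts 1–3. We estimate $\langle\Lambda^nR-\Lambda^nR',\varphi\rangle$ by $\mathrm d\varphi$ instead of $\mathrm{dd}^c\varphi$. The homotopy formula then suffices, and $\mathrm{dd}^c$-closed forms need no separate treatment.

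The rate has a simple explanation. The form $\mathrm d\varphi$ has bidegrees $(s+1,s)$ and $(s,s+1)$. Its growth under $(f^n)^*$ is therefore controlled by the geometric mean of the growths of $\omega^{s+1}$ and $\omega^s$. The first is $O(\kappa^{2n})$ pointwise on $U$. The second, tested against a closed current, is $d^{sn}$ by cohomology. Dividing the geometric mean by $d^{sn}$ gives $\lambda^n$.

The homotopy $h_t$ comes from [Di], and [T1] applies the homotopy formula to it as a preliminary step in solving the $\mathrm{dd}^c$-equation. Bounding an odd-degree term by its two even-degree neighbours is a classical use of the Cauchy–Schwarz inequality in complex dynamics; see [BS], [Si] and [Di, Proposition 4.7]. Here we obtain that bound by rescaling the parameter $\theta$.

## 2. Two standard facts

A $(q,q)$-form is *strongly positive* if at each point it is a sum of products $\bigwedge_{j=1}^q i\gamma_j\wedge\bar\gamma_j$, with $\gamma_j$ of bidegree $(1,0)$. A current of bidimension $(q,q)$ acts on $2q$-forms through their $(q,q)$-components. It is *positive* if it is nonnegative on strongly positive test forms. Holomorphic push-forward preserves the positivity of compactly supported currents.

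This is the weakest of the usual notions of positivity for currents. The theorem for strongly positive currents follows as well, because $\tau=\lim\Lambda^n[L]$ is strongly positive.

**(F1)** A positive current $T$ of bidimension $(q,q)$ on a Hermitian manifold $(X,\Omega)$ has measure coefficients. If it has compact support, then for every continuous $2q$-form $\Psi$,
$$|\langle T,\Psi\rangle|\le c\,\langle T,\Omega^q\rangle\sup_{\operatorname{supp}T}|\Psi|,$$
where $c$ depends only on $\dim X$ [De, Chapter III, §1].

**(F2)** If $g$ is a holomorphic endomorphism of $\mathbb P^k$ of algebraic degree $m\ge1$, then $g^*\omega$ is cohomologous to $m\omega$. Hence $\langle R,g^*\omega^s\rangle=m^s$ for all $R\in\mathscr C_p(\mathbb P^k)$.

## 3. The key estimate

Put $K=\bigcup_{0\le t\le1}h_t(f(\overline U))$. By (H), this is a compact subset of $U$, and $h_t(K)\subset K$ for $0\le t\le1$. By (F2), $\Lambda$ maps $\mathscr C_p(U)$ into $\mathscr C_p(K)$.

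**Proposition 2.** *There is a constant $C$ with the following property. Let $g$ be a holomorphic endomorphism of $\mathbb P^k$ of algebraic degree $m\ge1$, and let $J>0$ be an upper bound for $\|\wedge^{s+1}Dg\|$ on $K$. Then, for all $R\in\mathscr C_p(K)$ and all smooth $(s,s)$-forms $\varphi$ on $\mathbb P^k$,*
$$|\langle R-[L],g^*\varphi\rangle|\le C\,J\,m^{s/2}\,\|\mathrm d\varphi\|_\infty .$$

*Proof.* Constants below are independent of $g$, $J$, $R$, $\varphi$ and of the parameter $\varepsilon$ in Step 3. First note that
$$\langle R,h_t^*g^*\omega^s\rangle=m^s\qquad(0\le t\le1). \tag{2}$$
For $t>0$ this is (F2), since $h_t$ extends to an automorphism of $\mathbb P^k$. For $t=0$ it follows by continuity.

The push-forward of $R$ by $h_0:\mathbb P^k\setminus I\to L$ is a closed current of degree $0$ on $L$, hence a constant. By (2) with $g=\mathrm{id}$, that constant is $1$. Thus $(h_0)_*R=[L]$.

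**Step 1: a positive current.** Write $\theta=t+iy$ and $\beta=\mathrm dt\wedge\mathrm dy=\frac i2\,\mathrm d\theta\wedge\mathrm d\bar\theta$. For a $(2s+2)$-form $\Psi$ on $\mathbb C\times(\mathbb P^k\setminus I)$, let $\Psi_t$ be the coefficient of $\mathrm dt\wedge\mathrm dy$ in $\Psi$ at $\theta=t$. This is a $2s$-form on $\mathbb P^k\setminus I$. Define
$$\langle S,\Psi\rangle=\int_0^1\langle R,\Psi_t\rangle\,\mathrm dt .$$
Then $S$ is a current of bidimension $(s+1,s+1)$ supported in $[0,1]\times K$.

To see that $S$ is positive, consider at a point a product $\bigwedge_{j=0}^s i\gamma_j\wedge\bar\gamma_j$. It is unchanged if we permute the $\gamma_j$, or add to one of them a multiple of another. So we may assume that $\gamma_1,\dots,\gamma_s$ do not involve $\mathrm d\theta$. If $b$ is the coefficient of $\mathrm d\theta$ in $\gamma_0$, the coefficient of $\beta$ in the product is $2|b|^2\bigwedge_{j=1}^s i\gamma_j\wedge\bar\gamma_j$. Hence $\Psi_t$ is strongly positive whenever $\Psi$ is, and $S$ is positive.

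**Step 2: the homotopy formula.** Put $F=g\circ h$. Write the restriction of $F^*\varphi$ to $\{y=0\}$ as $u_t+\mathrm dt\wedge v_t$, where $u_t=h_t^*g^*\varphi$ and $v_t$ are forms on $\mathbb P^k\setminus I$. Differentiating gives
$$(F^*\mathrm d\varphi\wedge\mathrm dy)_t=\partial_tu_t-\mathrm d_xv_t .$$
Since $R$ is closed and has compact support in $\mathbb P^k\setminus I$, it vanishes on $\mathrm d_xv_t$. Therefore
$$\langle S,F^*\mathrm d\varphi\wedge\mathrm dy\rangle=\langle R,u_1-u_0\rangle=\langle R-[L],g^*\varphi\rangle. \tag{3}$$

**Step 3: rescaling.** Give $\mathbb C\times\mathbb P^k$ the Kähler form $\Omega=\beta+\omega$. For $\varepsilon>0$, let
$$G(\theta,x)=(\varepsilon\theta,F(\theta,x)).$$
This map is holomorphic, so $G_*S$ is a positive current with compact support in $\mathbb C\times\mathbb P^k$. We estimate its mass. Since $\beta^2=0$,
$$G^*\Omega^{s+1}=F^*\omega^{s+1}+(s+1)\,\varepsilon^2\,\beta\wedge F^*\omega^s .$$

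For the second term, (2) gives $\langle S,\beta\wedge F^*\omega^s\rangle=m^s$.

For the first term, note that at each point $\omega^{s+1}$ is a fixed multiple of $\sum e\wedge\bar e$, where $e$ runs over an orthonormal basis of $(s+1,0)$-covectors. On $K$ we have $|g^*e|\le J$, so $|g^*\omega^{s+1}|\le C_1J^2$ there. The map $h$ sends the compact set $[0,1]\times K$ into $K$ and has bounded differential on that set. Hence $|(F^*\omega^{s+1})_t|\le C_2J^2$ on $K$ for $0\le t\le1$. By (F1) applied to $R$, we get $\langle S,F^*\omega^{s+1}\rangle\le C_3J^2$. Altogether,
$$\langle G_*S,\Omega^{s+1}\rangle\le C_3J^2+(s+1)\,\varepsilon^2m^s. \tag{4}$$

Now apply (F1) to $G_*S$ and the form $\mathrm d\varphi\wedge\mathrm dy$, whose pull-back by $G$ is $\varepsilon\,F^*\mathrm d\varphi\wedge\mathrm dy$. By (3) and (4),
$$\varepsilon\,|\langle R-[L],g^*\varphi\rangle|\le C_4\,(J^2+\varepsilon^2m^s)\,\|\mathrm d\varphi\|_\infty .$$
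Taking $\varepsilon=Jm^{-s/2}$ proves the proposition. $\square$

## 4. Proof of Theorem 1

Let $R,R'\in\mathscr C_p(U)$, let $n\ge1$, and let $\varphi$ be smooth. Apply Proposition 2 to $\Lambda R$ and to $\Lambda R'$, with $g=f^{n-1}$ and $m=d^{n-1}$. Since $f(U)\subset U$, the chain rule allows $J=\kappa^{n-1}$. Subtracting and dividing by $d^{s(n-1)}$, we get
$$|\langle\Lambda^nR-\Lambda^nR',\varphi\rangle|\le2C\lambda^{n-1}\|\mathrm d\varphi\|_\infty. \tag{5}$$

**The current $\tau$.** Taking $R=[L]$ and $R'=\Lambda^j[L]$, $j\ge0$, in (5) shows that $\langle\Lambda^n[L],\varphi\rangle$ is a Cauchy sequence. So $\Lambda^n[L]$ converges to a positive closed current $\tau$ of mass $1$, and $\Lambda\tau=\tau$ by continuity of $\Lambda$. The support of $\tau$ lies in $\bigcap_nf^n(\overline U)=\mathcal A$.

Taking $R'=\tau$ in (5) now gives
$$|\langle\Lambda^nR-\tau,\varphi\rangle|\le2C\lambda^{n-1}\|\mathrm d\varphi\|_\infty. \tag{6}$$
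In particular, $\Lambda R=R$ implies $R=\tau$.

**Hölder test forms.** Let $\varphi$ be of class $\mathcal C^\alpha$ with $\|\varphi\|_{\mathcal C^\alpha}\le1$, and put $a=\min(\alpha,1)$. A fixed partition of unity and convolution in charts at scale comparable to $\delta\in(0,1]$ give smooth $(s,s)$-forms $\varphi_\delta$ with
$$\|\varphi-\varphi_\delta\|_\infty\le C'\delta^a,\qquad\|\mathrm d\varphi_\delta\|_\infty\le C'\delta^{a-1}.$$
Apply (6) to $\varphi_\delta$. Apply (F1) to $\varphi-\varphi_\delta$, using that $\Lambda^nR$ and $\tau$ have mass $1$. This yields
$$|\langle\Lambda^nR-\tau,\varphi\rangle|\le C''(\lambda^n\delta^{a-1}+\delta^a),$$
with $C''$ independent of $n$, $R$, $\varphi$ and $\delta$. The choice $\delta=\lambda^n$ proves (1) for $n\ge1$. For $n=0$, (1) follows from (F1). $\square$

## References

[BS] E. Bedford and J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$. III. Ergodicity, exponents and entropy of the equilibrium measure*, Math. Ann. 294 (1992), 395–420.

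[DT] S. Daurat and J. Taflin, *Codimension one attracting sets in $\mathbb P^k(\mathbb C)$*, Ergodic Theory Dynam. Systems 38 (2018), 63–80. arXiv:1501.04421.

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, Institut Fourier, Grenoble.

[Di] T.-C. Dinh, *Attracting current and equilibrium measure for attractors on $\mathbb P^k$*, J. Geom. Anal. 17 (2007), 227–244. arXiv:math/0602123.

[HL] G. M. Henkin and J. Leiterer, *Andreotti–Grauert Theory by Integral Formulas*, Progress in Mathematics 74, Birkhäuser, 1988.

[Si] N. Sibony, *Dynamique des applications rationnelles de $\mathbb P^k$*, Panoramas et Synthèses 8 (1999), 97–185.

[T1] J. Taflin, *Speed of convergence towards attracting sets for endomorphisms of $\mathbb P^k$*, Indiana Univ. Math. J. 62 (2013), 33–44. arXiv:1110.5569.

[T2] J. Taflin, *Attracting currents and equilibrium measures for quasi-attractors of $\mathbb P^k$*, Invent. Math. 213 (2018), 83–137. arXiv:1609.00605.

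Statement numbers in [Di] and [T1] refer to the arXiv versions.
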